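# A short proof of the $\nu^{1/2}$ stability theorem for Couette flow in the infinite no-slip channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Miao proved that plane Couette flow in $\mathbb R\times[-1,1]$ with no-slip walls is stable under $H^2$ perturbations of size $c\nu^{1/2}$. We give a short proof that covers all wave numbers and quotes no resolvent or space-time estimate. The only input beyond textbook analysis is Romanov's classical inequality for the integrated Airy function, which the earlier proof also quotes. Our proof works for every $\nu>0$ and needs no $y$-derivative of the initial vorticity.

## 1. Introduction

Let $I=(-1,1)$. A perturbation $u=(u^1,u^2)$ of the Couette flow $(y,0)$ in $\mathbb R\times I$ solves

$$
\begin{gathered}
\partial_tu+y\partial_xu+(u^2,0)-\nu\Delta u+\nabla P=-u\cdot\nabla u,\\
\operatorname{div}u=0,\qquad u|_{y=\pm1}=0,\qquad u|_{t=0}=u^{in}.
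\end{gathered}\tag{1.1}
$$

Write $\omega=\partial_yu^1-\partial_xu^2$, $g_k=\int_{\mathbb R}ge^{-ikx}dx$ and $d=1-|y|$. The norm of $L^2(I)$ is $\|\cdot\|$, and $L^pL^q$ means $L^p((0,\infty);L^q(I))$. Constants in $\lesssim$ and $\approx$ are absolute.

### Known results

Romanov [Ro] proved linear stability for every $\nu$. Chen, Li, Wei and Zhang [CLWZ] proved nonlinear stability at size $c\nu^{1/2}$ in the periodic channel. Bedrossian and He [BH] refined the linear theory there, and Li, Shen and Zhang [LSZ] extended the nonlinear result to a class of monotone shear flows. For the infinite channel the best known result is the following.

**Theorem** (Chen–Li–Miao [CLM, Theorem 1.1]). *Let $0<\nu\le\nu_0\le1$, and let $u^{in}\in H^1_0\cap H^2$ be divergence free with $\|u^{in}\|_{H^2}\le c\nu^{1/2}$. Then $\|E_k\|_{L^1_k(\mathbb R)}\le C\nu^{1/2}$, where $E_k$ is defined as follows.*

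*For $|k|<10\nu$,*
$$E_k=\|\omega_k\|_{L^\infty L^2}+\nu^{\frac12}\|\omega_k\|_{L^2L^2}+\|u_k\|_{L^\infty L^\infty}+\nu^{\frac12}\|u_k\|_{L^2L^2}.$$
*For $10\nu\le|k|<1$,*
$$E_k=\|d^{\frac12}\omega_k\|_{L^\infty L^2}+\nu^{\frac14}|k|^{-\frac14}\|\omega_k\|_{L^\infty L^2}+\nu^{\frac14}|k|^{\frac14}\|\omega_k\|_{L^2L^2}+\|u_k\|_{L^\infty L^\infty}+|k|^{\frac12}\|u_k\|_{L^2L^2}.$$
*For $|k|\ge1$,*
$$E_k=\|d^{\frac12}\omega_k\|_{L^\infty L^2}+\nu^{\frac14}|k|^{\frac12}\|\omega_k\|_{L^2L^2}+|k|^{\frac12}\|u_k\|_{L^\infty L^\infty}+|k|\|u_k\|_{L^2L^2}.$$

To my knowledge, the proof in [CLM] is the only one available. It quotes the whole linear theory for $|k|\ge1$ from [CLWZ], and adapts that theory to $10\nu\le|k|<1$.

### The result

Put $K=\max(1,|k|)$ and $\kappa=|k|+\nu$. We use one norm for all $k$:

$$
\begin{aligned}
X_k={}&\|d^{\frac12}\omega_k\|_{L^\infty L^2}+K^{\frac12}\|u_k\|_{L^\infty L^\infty}+(\nu/\kappa)^{\frac14}\|\omega_k\|_{L^\infty L^2}\\
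&+(\nu\kappa K)^{\frac14}\|\omega_k\|_{L^2L^2}+(\kappa K)^{\frac12}\|u_k\|_{L^2L^2}.
\end{aligned}\tag{1.2}
$$

Let $D_p$ be the $L^p(\mathbb R)$ norm of $k\mapsto\|\omega^{in}_k\|$.

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. Let $\nu>0$, and let $u^{in}\in H^1_0(\mathbb R\times I)$ be divergence free with $D_1\le c\nu^{1/2}$. Then the solution of (1.1) satisfies*
$$\|X_k\|_{L^p_k(\mathbb R)}\le CD_p\qquad(1\le p\le\infty).$$

The case $p=1$ contains the theorem of Chen, Li and Miao. Indeed, comparing weights gives $E_k\le2X_k$ in each of the three ranges. Also, Cauchy–Schwarz gives $D_1\lesssim\|\omega^{in}\|_{H^1_xL^2_y}\lesssim\|u^{in}\|_{H^2}$. The case $p=\infty$ adds the bound $\sup_kE_k\lesssim\|\omega^{in}\|_{L^1_xL^2_y}$.

### What is new

Apart from the weaker hypothesis, the contribution is the proof. It differs from [CLM] and [CLWZ] in five ways.

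1. The Dirichlet resolvent estimates, strong and weak, are replaced by one integration by parts in which viscosity is a source term (Lemma 3).
2. The initial datum is absorbed by continuing the Dirichlet solution to negative times. There is no separate homogeneous problem, and $\partial_y\omega^{in}$ never appears.
3. The lower bounds for the Airy determinant are replaced by one estimate, uniform in $k$: a $2\times2$ matrix is within $21/22$ of the identity (Lemma 4).
4. All five norms of the boundary layer follow from one pointwise bound. No weighted energy estimate is needed.
5. There is only one class of forcing, and one convolution inequality replaces the nine frequency interactions of [CLM].

Several ideas are borrowed. The splitting into a Dirichlet part and Airy correctors, the weight with exponent $3/4$, and the treatment of $u^2\omega$ come from [CLWZ]. Expressing the moments through the integrated Airy function goes back to [Ro], and kernel bounds for the corrector are used in [BH]. The two multipliers in Section 3 appear in [CLM]. The velocity form of the nonlinearity is used in the periodic channel in [LSZ]. Lemma 3 is in the spirit of kinetic averaging lemmas [Bo]. The continuation to negative times is Sz.-Nagy's device $T(-t)=T(t)^*$ from dilation theory.

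### Two quoted facts

Let $A_0(z)=\int_{e^{i\pi/6}z}^{\infty}\operatorname{Ai}(s)\,ds$. This entire function satisfies $A_0'''=izA_0'$.

**Fact A** (Romanov [Ro, Lemma 2 and the following remark]; restated in [CLWZ, §8]). *In the half-plane $\operatorname{Im}z\le0$ the function $A_0$ has no zeros, and $n=-A_0'/A_0$ satisfies $\inf\operatorname{Re}n=0.4843\ldots$ Moreover, $n(z)\sim(iz)^{1/2}$ uniformly as $|z|\to\infty$ in this half-plane, with the principal square root.*

Of Romanov's numerical constant we need only that it exceeds $2/5$. Since $|\arg(iz)^{1/2}|\le\pi/4$, Fact A gives

$$\operatorname{Re}n(z)\ge\tfrac25,\qquad \operatorname{Re}n(z)\approx|n(z)|\approx(1+|z|)^{1/2}\qquad(\operatorname{Im}z\le0).\tag{1.3}$$

**Fact B** (extension by zero; [LM, Chapter 1, §11]). *If $\beta\in H^{3/4}(\mathbb R)$ and $\beta(0)=0$, then $\|\mathbf 1_{(0,\infty)}\beta\|_{H^{3/4}}\lesssim\|\beta\|_{H^{3/4}}$.*

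## 2. Reduction to one linear estimate

For a fixed mode $k\ne0$, write $\nabla=(ik,\partial_y)$, $\Delta=\partial_y^2-k^2$ and $\operatorname{curl}f=\partial_yf^1-ikf^2$. For $w\in L^2(I)$ set

$$U[w]=(\psi',-ik\psi),\qquad\text{where }\Delta\psi=w,\quad\psi(\pm1)=0.$$

Let $X_k[w]$ denote (1.2) with $(\omega_k,u_k)$ replaced by $(w,U[w])$.

Replace the right side of (1.1) by a given force $f$ and drop the index $k$. The mode then satisfies $u=U[\omega]$ and

$$(\partial_t+iky-\nu\Delta)\omega=\operatorname{curl}f,\qquad\omega=\Delta\psi,\qquad\psi(\pm1)=\psi'(\pm1)=0.\tag{2.1}$$

For fixed $k$ this is a bounded perturbation of the Stokes system. So for $\psi(0)\in H^2_0$ and $f\in L^2L^2$ it has a unique solution with $\psi\in C_tH_0^2\cap L^2_{t,\rm loc}H^3$ and $\partial_t\psi\in L^2_{t,\rm loc}H^1_0$.

**Proposition 2.** *For all $\nu>0$ and $k\neq0$,*
$$X_k[\omega]\lesssim N:=\|\omega(0)\|+\nu^{-1/2}\|f\|_{L^2L^2}.$$

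**Proof of Theorem 1, given Proposition 2.** Let $u,v$ be divergence-free fields vanishing on the walls, and let $\omega^v$ be the vorticity of $v$. Since $\partial_yv=(\omega^v+\partial_xv^2,-\partial_xv^1)$,

$$u\cdot\nabla v=u^1\partial_xv+u^2(\partial_xv^2,-\partial_xv^1)+(u^2\omega^v,0).$$

Integrating $\partial_yu^2_l=-ilu^1_l$ from the nearer wall gives $|u_l^2|\le d^{1/2}|l|\,\|u_l\|$. Because $|k|\le(\kappa K)^{1/2}$ for every $k$, we obtain

$$
\begin{aligned}
\|(u\cdot\nabla v)_k\|_{L^2L^2}
&\lesssim\int_{\mathbb R}\Big(\|u_{k-l}\|_{L^\infty L^\infty}\|l\,v_l\|_{L^2L^2}+\|l\,u_l\|_{L^2L^2}\|d^{\frac12}\omega^v_{k-l}\|_{L^\infty L^2}\Big)dl\\
&\lesssim\int_{\mathbb R}X_{l}(u)X_{k-l}(v)\,dl.
\end{aligned}\tag{2.2}
$$

Write $[u]_p=\|X_k(u)\|_{L^p_k}$. Let $u^{(0)}=0$, and let $u^{(j+1)}$ solve (1.1) with right side $-u^{(j)}\cdot\nabla u^{(j)}$. Proposition 2, (2.2) and Young's inequality give an absolute constant $C_0$ such that

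$$
\begin{aligned}
{}[u^{(j+1)}]_p&\le C_0D_p+C_0\nu^{-\frac12}[u^{(j)}]_1[u^{(j)}]_p,\\
[u^{(j+1)}-u^{(j)}]_p&\le C_0\nu^{-\frac12}\big([u^{(j)}]_1+[u^{(j-1)}]_1\big)[u^{(j)}-u^{(j-1)}]_p.
\end{aligned}
$$

Suppose $D_1\le\nu^{1/2}/(8C_0^2)$, and take any $p$ with $D_p<\infty$. By induction $[u^{(j)}]_p\le2C_0D_p$, and the differences contract by the factor $1/2$.

This applies in particular to $p=1$ and $p=2$. Hence the limit $u$ solves (1.1) and lies in $L^\infty_tL^2_{x,y}\cap L^2_tH^1_0$. Two-dimensional solutions are unique in this class, so $u$ is the solution. It satisfies $[u]_p\le2C_0D_p$. ∎

It remains to prove Proposition 2. By complex conjugation we may assume $k>0$. Put

$$\delta=(\nu/k)^{1/3}.$$

Call the mode *viscous* if $\delta^{-1}\le\max(3,5k/4)$, and *sheared* otherwise.

We use the elementary bounds

$$K\|\varphi\|+K^{\frac12}\|\varphi\|_{L^\infty}\lesssim\|\nabla\varphi\|\qquad(\varphi\in H_0^1(I)),\tag{2.3}$$

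$$K\|U[w]\|+K^{\frac12}\|U[w]\|_{L^\infty}\lesssim\|w\|,\qquad K^{\frac12}\|U[w]\|+\|U[w]\|_{L^\infty}\lesssim\|w\|_{L^1}.\tag{2.4}$$

The first follows from Poincaré's inequality and $\|\varphi\|_{L^\infty}^2\le2\|\varphi\|\|\varphi'\|$. For (2.4), the Dirichlet Green function of $-\Delta$ is

$$\frac{\sinh k(1+\min(y,y'))\,\sinh k(1-\max(y,y'))}{k\sinh2k}.$$

So the kernel of $U$ is $O(e^{-K|y-y'|})$, and Young's inequality applies.

## 3. Viscous modes

Pair (2.1) with $-\psi$ and take real parts:

$$\frac12\frac d{dt}\|u\|^2+\nu\|\omega\|^2=k\operatorname{Im}\int_I\psi'\bar\psi\,dy+\operatorname{Re}\langle f,u\rangle.\tag{3.1}$$

This identity holds for every mode. The first term on the right is at most $\frac12\|u\|^2$, so in all cases $e^{-Ct}\omega\in L^2L^2$ for some $C$.

Now let the mode be viscous. Since $\psi\in H^2_0$, its periodic extension is locally $H^2$, and we may expand it in the functions $e^{i\eta y}$, $\eta\in\pi\mathbb Z$. For these $\eta$,

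$$\frac{k|\eta|}{\nu(\eta^2+k^2)^2}\le\delta^{-3}\min\Big(\frac1{\pi^3},\frac1{2k^3}\Big)\le\max\Big(\frac{27}{\pi^3},\frac{125}{128}\Big)=\frac{125}{128}.$$

By Parseval, the first term on the right of (3.1) is at most $\frac{125}{128}\nu\|\omega\|^2$. Using $K\|u\|\lesssim\|\omega\|$ and integrating in time, we get

$$\nu^{1/2}K\|\omega\|_{L^2L^2}\lesssim N.\tag{3.2}$$

Next let $\Psi=(\partial_t+iky)\psi$. Then

$$\Delta\Psi=(\partial_t+iky)\omega+2ik\psi'=\nu\Delta\omega+\operatorname{curl}f+2ik\psi'.$$

The boundary conditions on $\psi$ give
$$\operatorname{Re}\langle\Delta\omega,\Psi\rangle=\frac12\frac d{dt}\|\omega\|^2+\operatorname{Re}\langle\omega,2ik\psi'\rangle.$$
To justify this, mollify in time and integrate by parts twice. Pairing the equation for $\Psi$ with $-\Psi$ therefore yields

$$\|\nabla\Psi\|^2+\frac\nu2\frac d{dt}\|\omega\|^2\le\big(\|f\|+2k\|\psi\|\big)\|\nabla\Psi\|+2\nu k\|\omega\|\|\psi'\|.$$

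For a viscous mode $k\le27\nu K^3$. Also $K^2\|\psi\|+K\|\psi'\|\lesssim\|\omega\|$ by (2.3) and (2.4). Hence

$$\frac d{dt}\|\omega\|^2\lesssim\nu^{-1}\|f\|^2+\nu K^2\|\omega\|^2,$$

and (3.2) gives $\|\omega\|_{L^\infty L^2}\lesssim N$. Finally, $\nu\le\kappa\le28\nu K^3$ and (2.4) imply

$$X_k[\omega]\lesssim\|\omega\|_{L^\infty L^2}+\nu^{1/2}K\|\omega\|_{L^2L^2}\lesssim N.$$

## 4. Sheared modes: the interior part

From now on $\delta^{-1}>\max(3,5k/4)$. Thus $K\delta\le1$ and $k\le\kappa\le2k$. Put $m=(K\delta^3)^{-1/2}$, so that $m\ge\delta^{-1}$. Since $\nu=k\delta^3$,

$$
\begin{aligned}
X_k[w]\lesssim{}&\|d^{\frac12}w\|_{L^\infty L^2}+K^{\frac12}\|U[w]\|_{L^\infty L^\infty}+m^{-\frac12}\|w\|_{L^\infty L^2}\\
&+k^{\frac12}\big(m^{-\frac12}\|w\|_{L^2L^2}+K^{\frac12}\|U[w]\|_{L^2L^2}\big).
\end{aligned}\tag{4.1}
$$

To the wall $y=\pm1$ we attach a distance, a harmonic function and a weight:

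$$d_\pm=1\mp y,\qquad s_\pm(y)=\frac{\sinh k(1\pm y)}{\sinh2k},\qquad\Lambda_\pm(\lambda)=1+K|\lambda\mp1|.$$

Directly from the formula, $0\le s_\pm\le1$ and $s_\pm+K^{-1}|s_\pm'|\lesssim e^{-Kd_\pm}$. Since $\Delta s_\pm=0$ and $\psi\in H_0^2$,

$$\int_I\omega s_\pm\,dy=0\qquad(t\ge0).\tag{4.2}$$

We give $H^{-1}(I)$ the norm dual to $\|\nabla\varphi\|$. The next lemma involves no differential equation.

**Lemma 3.** *Let $\lambda\in\mathbb R$ and $w\in H_0^1(I)$, and set $G=\delta^{3/2}\|\nabla w\|+\delta^{-3/2}\|(y-\lambda)w\|_{H^{-1}}$. Then*
$$\delta^{\frac12}\|w\|+K^{\frac12}\|U[w]\|+\sum_\pm\Lambda_\pm^{3/4}\Big|\int_Iws_\pm\,dy\Big|\lesssim G.$$

**Proof.** Define

$$\rho=\delta+|y-\lambda|,\qquad r=(y-\lambda)e^{-(y-\lambda)^2/\delta^2},\qquad q=\frac{1-r'}{y-\lambda}.$$

The function $q$ is smooth. By scaling, $|q|\lesssim\rho^{-1}$, $|q'|\lesssim\rho^{-2}$ and $|r|\lesssim\delta^3\rho^{-2}\le\delta^2\rho^{-1}$.

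Since $1=(y-\lambda)q+r'$, every $\varphi\in H_0^1$ satisfies

$$\int w\varphi=\int(y-\lambda)w\,q\varphi-\int r\,(w'\varphi+w\varphi').$$

Therefore

$$\Big|\int w\varphi\Big|\lesssim\delta^{\frac32}G\,\|\rho^{-2}\varphi\|+\delta^{\frac32}\big(G+\delta^{\frac12}\|w\|\big)\|\rho^{-1}\nabla\varphi\|.$$

We make three choices of $\varphi$.

*The vorticity.* Taking $\varphi=\bar w$ and using $\rho\ge\delta$ gives $\delta\|w\|^2\lesssim G^2+G\delta^{1/2}\|w\|$. So $\delta^{1/2}\|w\|\lesssim G$, and the last display becomes

$$\Big|\int w\varphi\Big|\lesssim\delta^{\frac32}G\big(\|\rho^{-2}\varphi\|+\|\rho^{-1}\nabla\varphi\|\big).\tag{4.3}$$

*The velocity.* Take $\varphi\in H^1_0$ with $\Delta\varphi=\bar w$, so that $\|\nabla\varphi\|=\|U[w]\|$. Use $\|\rho^{-2}\|\lesssim\delta^{-3/2}$, (2.3) and $\delta\le K^{-1}$ to get

$$\|U[w]\|^2\lesssim G\big(\|\varphi\|_{L^\infty}+\delta^{\frac12}\|\nabla\varphi\|\big)\lesssim GK^{-\frac12}\|U[w]\|.$$

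*The moments.* Fix a sign, and write $\xi=d_\pm$, $s=s_\pm$ and $\Lambda=\Lambda_\pm$. Take

$$\varphi=s\,(1-e^{-\xi/\ell})\in H_0^1,\qquad\ell=\delta\Lambda^{-1/2}.$$

Then $|\varphi|\lesssim e^{-K\xi}$ and $|\nabla\varphi|\lesssim(K+\ell^{-1}e^{-\xi/\ell})e^{-K\xi}$. Moreover,

$$\Lambda\le(1+K\xi)(1+K|y-\lambda|)\le(1+K\xi)\rho/\delta,$$

so $\rho^{-1}e^{-K\xi}\lesssim(\delta\Lambda)^{-1}e^{-K\xi/2}$. Since $\|\rho^{-1}\|\lesssim\delta^{-1/2}$ and $K\le\delta^{-1}\le\ell^{-1}$,

$$\|\rho^{-2}\varphi\|+\|\rho^{-1}\nabla\varphi\|\lesssim(\delta\Lambda)^{-1}\big(\delta^{-\frac12}+K^{\frac12}+\ell^{-\frac12}\big)\lesssim\delta^{-\frac32}\Lambda^{-\frac34}.$$

Thus (4.3) gives $|\int w\varphi|\lesssim\Lambda^{-3/4}G$. For the remainder, $|w|\le\xi^{1/2}\|w'\|$ gives

$$\Big|\int w(s-\varphi)\Big|\le\|w'\|\int_0^\infty\xi^{\frac12}e^{-\xi/\ell}d\xi\lesssim\ell^{\frac32}\delta^{-\frac32}G=\Lambda^{-\frac34}G.\qquad∎$$

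### The Dirichlet part

Define $\theta(t,y)$ for all $t\in\mathbb R$ by $\theta(0)=\omega(0)$, $\theta|_{y=\pm1}=0$ and

$$(\partial_t+iky)\theta=g:=\begin{cases}\nu\Delta\theta+\operatorname{curl}f,&t>0,\\-\nu\Delta\theta,&t<0.\end{cases}\tag{4.4}$$

Both problems are parabolic in the direction away from $t=0$. The usual energy estimate gives $\theta\in C(\mathbb R;L^2)$ and

$$\sup_{t\in\mathbb R}\|\theta\|+\nu^{\frac12}\|\nabla\theta\|_{L^2(\mathbb R;L^2)}+\nu^{-\frac12}\|g\|_{L^2(\mathbb R;H^{-1})}\lesssim N.\tag{4.5}$$

As $\theta$ is continuous at $t=0$, equation (4.4) holds in distributions on the whole time axis.

We normalize the Fourier transform in time by

$$\hat v(\lambda)=k\int_{\mathbb R}v(t)e^{ik\lambda t}dt.$$

Then $\|\hat v\|_{L^2_\lambda}=(2\pi k)^{1/2}\|v\|_{L^2_t}$ and $|v(t)|\le\|\hat v\|_{L^1_\lambda}$.

Equation (4.4) becomes $ik(y-\lambda)\hat\theta=\hat g$. Let $G(\lambda)$ be the quantity in Lemma 3 for $w=\hat\theta(\lambda)$. By (4.5) and $\nu=k\delta^3$, we have $\|G\|_{L^2_\lambda}\lesssim N$. Lemma 3 and Plancherel then give

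$$k^{\frac12}\big(\delta^{\frac12}\|\theta\|_{L^2L^2}+K^{\frac12}\|U[\theta]\|_{L^2L^2}\big)\lesssim N.$$

Since $m^{-1/2}\le\delta^{1/2}\le1$, this controls the second line of (4.1). The first line is controlled by (4.5) and (2.4). Hence

$$X_k[\theta]\lesssim N.\tag{4.6}$$

Lemma 3 also shows that the moments $h_\pm(t)=\int_I\theta s_\pm\,dy$ satisfy $\|\Lambda_\pm^{3/4}\hat h_\pm\|_{L^2_\lambda}\lesssim N$. By (4.2), $h_\pm(0)=0$.

Set $\beta(\tau)=e^{\pm iK\tau}h_\pm(K\tau/k)$. A change of variables gives $\|\Lambda_\pm^{3/4}\hat h_\pm\|_{L^2_\lambda}\approx K^{1/2}\|\beta\|_{H^{3/4}}$. So Fact B allows us to cut off at $t=0$:

$$a_\pm:=-\mathbf 1_{t>0}\,h_\pm\qquad\text{satisfies}\qquad\|\Lambda_\pm^{3/4}\hat a_\pm\|_{L^2_\lambda}\lesssim N.\tag{4.7}$$

## 5. Sheared modes: the boundary layer

Let $b=\omega-\theta$ for $t\ge0$, and $b=0$ for $t<0$. Since $b(0)=0$, we have on the whole time axis

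$$(\partial_t+iky-\nu\Delta)b=0,\qquad\int_Ibs_\pm\,dy=a_\pm.$$

The transformed equation is the Airy equation

$$\delta^3\Delta w=i(y-\lambda)w.\tag{5.1}$$

**Lemma 4.** *For $\operatorname{Im}\lambda\ge0$, equation (5.1) has solutions $w_\pm$, holomorphic in $\lambda$, with the following properties.*

(a) *There are numbers $0<\mu_\pm(\lambda)\lesssim m\Lambda_\pm^{1/2}$ and an absolute $c_0>0$ such that*
$$|w_\pm|\lesssim\mu_\pm e^{-c_0\mu_\pm d_\pm}.$$

(b) *The matrix $M=\big(\int_Iw_js_i\,dy\big)_{i,j\in\{+,-\}}$ satisfies $\|M-\mathrm{Id}\|_{\ell^1\to\ell^1}\le\frac{21}{22}$. Its off-diagonal entries are at most $3e^{-k/2}$ in modulus.*

**Proof.** Let $z_0=-(1+\lambda)/\delta-ik^2\delta^2$, so that $\operatorname{Im}z_0<0$. With $Y=(1+y)/\delta$, define

$$V(y)=\frac{A_0(z_0+Y)}{A_0(z_0)}=\exp\Big(-\int_0^Yn(z_0+\tau)\,d\tau\Big),\qquad w_-=-V'.$$

Since $A_0'''=izA_0'$, the function $w_-$ solves (5.1). So does $w_+(y;\lambda):=\overline{w_-(-y;-\bar\lambda)}$. By this symmetry it suffices to treat $w_-$.

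(a) One endpoint of the segment $[z_0,z_0+Y]$ has modulus $R\ge\max(|z_0|,Y/2)$. On the quarter of the segment next to that endpoint, $|z|\ge R/2\ge|z_0|/2$. With $Z=(1+|z_0|)^{1/2}\ge1$, (1.3) therefore gives

$$\int_0^Y\operatorname{Re}n(z_0+\tau)\,d\tau\ge2c_0ZY,\qquad|n(z_0+Y)|\lesssim Z(1+Y)^{\frac12}\lesssim Ze^{c_0ZY}.$$

Since $w_-=\delta^{-1}n(z_0+Y)V$, the pointwise bound holds with $\mu_-=Z/\delta$. Also

$$\mu_-^2\le2\delta^{-2}+\delta^{-3}|\lambda+1|\le2m^2\Lambda_-.$$

(b) Let $\sigma=2/(5\delta)$. For a sheared mode $\sigma\ge\max(6/5,k/2)$, and so $\varepsilon:=e^{-2\sigma}\le1/10$. By (1.3), $|V(y)|\le e^{-\sigma(1+y)}$. Integration by parts gives

$$\int_Iw_-s_-=1+\int_IVs_-',\qquad\int_Iw_-s_+=-V(1)+\int_IVs_+'.$$

Here $s_-'\le0\le s_+'$, and $s_+-s_-=\sinh ky/\sinh k$. So the $\ell^1$ norm of this column of $M-\mathrm{Id}$ is at most

$$\varepsilon+\int_Ie^{-\sigma(1+y)}\Big(\frac{\sinh ky}{\sinh k}\Big)'dy
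=1+2\varepsilon-2\sigma e^{-\sigma}\int_0^1\sinh\sigma y\,\frac{\sinh ky}{\sinh k}\,dy.$$

For $0<y<1$ the ratio $\sinh ky/\sinh k$ decreases in $k$, because $\tau\coth\tau$ increases in $\tau$. We may therefore replace $k$ by $2\sigma$. Since $\sigma\int_0^1\sinh\sigma y\,\sinh2\sigma y\,dy=\frac23\sinh^3\sigma$, the column norm is at most

$$1+2\varepsilon-\frac{(1-\varepsilon)^2}{3(1+\varepsilon)}\le\frac65-\frac{27}{110}=\frac{21}{22}.$$

Finally, splitting the integral at $y=0$ gives

$$\Big|\int_Iw_-s_+\Big|\le e^{-2\sigma}+s_+(0)+e^{-\sigma}\le3e^{-k/2}.\qquad∎$$

### A formula for $\hat b$

By Lemma 4(b), $|\det M|\ge22^{-2}$. So $w_+,w_-$ form a basis of solutions of (5.1). The unique solution with moments $\hat a_\pm(\lambda)$ is

$$B(\lambda)=\gamma_+w_++\gamma_-w_-,\qquad\gamma=M^{-1}\hat a.$$

Cramer's rule gives $|\gamma_\pm|\lesssim|\hat a_\pm|+e^{-k/2}|\hat a_\mp|$. Since $\Lambda_\pm\le3K\Lambda_\mp$ and $K^{3/4}e^{-k/2}\lesssim1$, (4.7) implies

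$$\|\Lambda_\pm^{3/4}\gamma_\pm\|_{L^2(\mathbb R)}\lesssim N.\tag{5.2}$$

We claim that $\hat b=B$ on the real axis. By the remark after (3.1), $e^{-Ct}b\in L^2L^2$. So for large $\operatorname{Im}\lambda$ the transform $\hat b(\lambda)$ exists, solves (5.1) and has moments $\hat a_\pm$. Hence it equals $B(\lambda)$ there.

Because $a_\pm\in L^2(0,\infty)$, the functions $\hat a_\pm$ lie in the Hardy space of the upper half-plane. By Lemma 4(a), $\|w_\pm\|\lesssim m^{1/2}\Lambda_\pm^{1/4}$. Thus $B/(1-i\lambda)$ lies in the $L^2(I)$-valued Hardy space. By the Paley–Wiener theorem it is the transform of some $v\in L^2(\mathbb R;L^2)$ supported in $t\ge0$. Uniqueness of the Laplace transform gives $b=(1+k^{-1}\partial_t)v$. So $b$ is tempered and has Fourier transform $B|_{\mathbb R}$, as claimed.

### The five norms

We estimate the two terms of $B$ separately. Fix a sign, and write $\gamma,w,\mu,\Lambda$ for the corresponding quantities. Let $b_\pm$ be the inverse transform of $\gamma w$. Since $d\le d_\pm$, Lemma 4(a) and (2.4) give

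$$\|w\|_{L^1}+\|d^{\frac12}w\|+\|U[w]\|_{L^\infty}+K^{\frac12}\|U[w]\|\lesssim1,\qquad\|w\|\lesssim m^{\frac12}\Lambda^{\frac14}.$$

By Plancherel and (5.2),

$$k^{\frac12}\big(m^{-\frac12}\|b_\pm\|_{L^2L^2}+K^{\frac12}\|U[b_\pm]\|_{L^2L^2}\big)\lesssim\|\Lambda^{\frac14}\gamma\|_{L^2}\lesssim N.$$

By Fourier inversion, Cauchy–Schwarz and $\|\Lambda^{-3/4}\|_{L^2}=2K^{-1/2}$,

$$\|d^{\frac12}b_\pm\|_{L^\infty L^2}+K^{\frac12}\|U[b_\pm]\|_{L^\infty L^\infty}\lesssim K^{\frac12}\|\gamma\|_{L^1}\lesssim N.$$

For the remaining norm, square the pointwise bound

$$|b_\pm(t,y)|\lesssim\int_{\mathbb R}|\gamma|\,\mu e^{-c_0\mu d_\pm}\,d\lambda$$

and integrate in $y$. With a tilde denoting evaluation at $\tilde\lambda$, this gives

$$\|b_\pm(t)\|^2\lesssim\iint|\gamma||\tilde\gamma|\,\frac{\mu\tilde\mu}{\mu+\tilde\mu}\,d\lambda\,d\tilde\lambda\lesssim m\iint|\gamma||\tilde\gamma|\min(\Lambda,\tilde\Lambda)^{\frac12}\,d\lambda\,d\tilde\lambda.$$

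Now use $2|\gamma||\tilde\gamma|\le|\gamma|^2(\Lambda/\tilde\Lambda)^{5/4}+|\tilde\gamma|^2(\tilde\Lambda/\Lambda)^{5/4}$ together with

$$\int_{\mathbb R}\min(\Lambda,\tilde\Lambda)^{\frac12}\Big(\frac{\Lambda}{\tilde\Lambda}\Big)^{\frac54}d\tilde\lambda\le\frac2K\Lambda^{\frac32}\int_0^\infty\min(1,\tau)^{\frac12}\tau^{-\frac54}d\tau=\frac{16}K\Lambda^{\frac32}.$$

By symmetry and (5.2),

$$\|b_\pm(t)\|^2\lesssim m\|\Lambda^{3/4}\gamma\|_{L^2}^2\lesssim mN^2.$$

Every term of (4.1) is now bounded, so $X_k[b]\lesssim N$. Together with (4.6), this gives $X_k[\omega]\lesssim N$ for sheared modes. Proposition 2, and with it Theorem 1, is proved. ∎
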